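# Exact Dark Matter symmetries from Grand Unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which gauge symmetries can make Dark Matter (DM) exactly stable in a simple Grand Unified Theory (GUT) with three families and the standard $SU(5)$ embedding. For asymptotically free theories we give the complete answer. The symmetry is either matter parity in $SO(10)$ or $E_6$, or a $Z_3$ that exists for exactly two chiral spectra, one in $SU(9)$ and one in $SU(10)$. The $Z_3$ theories provide a unified origin for semi-annihilating singlet–doublet DM. Without asymptotic freedom, every finite group of odd order with no element of order nine occurs, Abelian or not. No group of even order occurs except matter parity.

## I. Introduction

DM has survived for the age of the Universe, and most models explain this by postulating a discrete symmetry. Such a symmetry is exact if it is a remnant of a gauge group [1]. Kadastik, Kannike and Raidal argued that DM may therefore signal Grand Unification [2]. In their scenario $SO(10)$ leaves matter parity $(-1)^{3(B-L)}$ unbroken, and the DM is a mixture of the singlet and doublet in a scalar $\mathbf{16}$.

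Later work added fermionic candidates [3], surveyed the $SO(10)$ multiplets and breaking chains [4], and treated $E_6$ [5]. De Montigny and Masip had listed the $Z_N$ remnants of the extra $U(1)$ factors in these two groups, leaving $SU(N)$ aside [6]. Meanwhile $Z_3$ [7,8] and non-Abelian [9] DM symmetries have been found to give a different phenomenology. This raises two questions. Is matter parity the only DM symmetry that unification can explain? If not, what are the others?

In this work we let the simple group, the fermion representation and the Higgs sector be arbitrary. We study the *dark group* $D$, the part of the unbroken symmetry that acts trivially on all standard model (SM) particles. Under the assumptions of Sec. II we prove two results.

**Result A.** *If the unified gauge coupling is asymptotically free and $D\neq1$, then either $D=Z_2$ is matter parity in $SO(10)$ or $E_6$, or $D=Z_3$ and the fermions are*

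$$
\begin{aligned}
SU(9):&\quad \mathbf{126}+\mathbf{84}+2\times\overline{\mathbf{36}}+4\times\overline{\mathbf 9},\\
SU(10):&\quad \mathbf{210}+2\times\overline{\mathbf{45}}+2\times\overline{\mathbf{10}},
\end{aligned}\tag{1}
$$

*up to self-conjugate representations. All four cases occur.*

**Result B.** *Without asymptotic freedom, $D$ is matter parity or a finite group of odd order. Conversely, every finite group of odd order with no element of order nine is the dark group of a three-family $SU(N)$ theory whose fermions are antisymmetric tensors.*

Sections II–IV collect the constraints that we need. Result A is proved in Secs. V and VI, and the converse in Result B is proved in Sec. VII.

## II. DM stability and chirality

Let $G$ be compact, simple and simply connected. We take $G_{\rm SM}\subset SU(5)\subset G$ in the standard way, with $SU(5)$ generated by roots of $G$. Let $R$ be the representation of the left-handed fermions. Let $H$ be the closed subgroup left unbroken above the weak scale, with $G_{\rm SM}$ normal in $H$.

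We assume that under $H$ the representation $R$ splits into three families, fermions with $H$-invariant masses, and SM singlets. Other embeddings [10], and the removal of mirror fermions by strong dynamics, are not covered.

We include the spin parity $(-1)^{2J}$ and define

$$
D=\{(d,\epsilon)\in H\times\{\pm1\}:\ d\text{ commutes with }G_{\rm SM},\ \ \epsilon d=1\text{ on the three families}\}.
$$

The Yukawa couplings make the Higgs doublet neutral under $D$. A particle charged under $D$ cannot decay into SM particles. Conversely, the SM fields represent $(H\times Z_2)/D$ faithfully, so every irreducible representation of this quotient occurs in a product of SM fields and their conjugates. Gauge symmetry thus forbids the decay of a heavy particle into SM particles exactly when it is charged under $D$.

Let $F=\chi_R-\overline{\chi_R}$, where $\chi_R$ is the character of $R$. Take $s=\mathrm{diag}(x_1,\dots,x_5)\in SU(5)$. One family contributes $E(s)=\prod_i(1-x_i)$ to $F$. Massive fermions cancel, and singlets contribute a constant. For $(d,\epsilon)\in D$ we obtain

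$$
F(ds)=3\epsilon\,E(s)+F(d).\tag{2}
$$

This is an identity of Laurent polynomials, so it also holds for complex $x_i$. It has three immediate consequences.

(i) $F$ vanishes on elements conjugate to their inverses. Hence **$E(s)$ is constant on any set of $s$ for which $ds$ is conjugate to its inverse.**

(ii) $G$ is $SU(N)$, $\mathrm{Spin}(10)$ or $E_6$, as is well known [11]. The only other groups with complex representations are $\mathrm{Spin}(4k+2)$ with $k\ge3$. There $SU(5)\subset\mathrm{Spin}(4k+1)$, on which $F=0$.

(iii) $d$ commutes with all of $SU(5)$. Indeed, $d$ centralizes the diagonal torus of $SU(5)$, so $d=s_0d'$ with $s_0$ diagonal and $d'$ in the connected centralizer of $SU(5)$. Since $F(d's)$ is symmetric in the $x_i$, Eq. (2) makes $E(s_0^{-1}s)$ symmetric. This forces $s_0$ to be a multiple of the identity.

Combining Weyl symmetry with the cancellation of massive fermions is also the idea behind the no-go theorem for $R$-symmetries in GUTs [12].

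## III. Matter parity in $SO(10)$ and $E_6$

For the usual fermion content, the special role of matter parity in these groups is known [4,6]. We need it for arbitrary $R$ and $H$.

In $\mathrm{Spin}(10)$, $d$ acts on $\mathbf{10}=\mathbf5+\overline{\mathbf5}$ by phases $(a,\bar a)$. If $x_1=\bar a$, then $ds$ fixes a vector and lies in $\mathrm{Spin}(9)$. By (i), $(1-\bar a)\prod_{i\ge2}(1-x_i)$ is constant, so $a=1$. Hence $d=1$ or $d=z$, the central element that is $-1$ on spinors.

To find $\epsilon$, write $F=(\mathbf{16}-\overline{\mathbf{16}})(W_T+W_S)$, where $W_T$ is a virtual tensor representation and $W_S$ a virtual spinor representation. If $(z,+1)\in D$, Eq. (2) gives $\dim W_T\pm\dim W_S=\pm3$, so $\dim W_S=3$. Spinor dimensions are multiples of 16. Thus $\epsilon=-1$, and $(z,-1)$ is matter parity.

In $E_6$ we have $\mathbf{27}=\mathbf{10}+\overline{\mathbf5}_1+\overline{\mathbf5}_2+\mathbf5+\mathbf1+\mathbf1$. After conjugation, $d$ acts on the first four terms by phases $\alpha,\beta_1,\beta_2,\alpha^{-2}$ with $\alpha\beta_1\beta_2=1$. An element that fixes the three weight vectors in one term of the cubic invariant lies in a $\mathrm{Spin}(8)$ subgroup [13], so (i) applies to it. We use two such terms.

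- The term $\mathbf{10}\,\overline{\mathbf5}_1\overline{\mathbf5}_2$ is fixed when $x_1=\beta_1$ and $x_2=\beta_2$. Constancy of $E$ requires $\beta_1=1$ or $\beta_2=1$.
- The term $\mathbf{10}\,\mathbf{10}\,\mathbf5$ is fixed when $x_1x_2=x_3x_4=\bar\alpha$ and $x_5=\alpha^2$. Constancy of $E$ requires $\alpha^2=1$.

So $\alpha:D\to\{\pm1\}$ is an injective homomorphism. A nontrivial $d$ is the element $z$ of a $\mathrm{Spin}(10)$ containing $SU(5)$, and again gives matter parity.

Both cases are realized with asymptotically free couplings. One may take $3\times\mathbf{16}$ with scalars $\mathbf{45}+\mathbf{126}+\mathbf{10}+\mathbf{16}$, or $3\times\mathbf{27}$ with scalars $\mathbf{78}+\mathbf{351}'+\mathbf{27}$ [4–6].

## IV. Constraints in $SU(N)$

Put $m=N-5$. By (iii), $d=\mathrm{diag}(a\mathbf 1_5,y)$ with $y\in U(m)$ and $\det y=\bar a^5$.

**The order of $D$ is finite and odd.** For a matrix with eigenvalues $z_i$, define $\gamma_k$ by

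$$
\prod_i\big[1+t(z_i-1)\big]=\sum_k\gamma_kt^k .
$$

The characters of $SU(N)$ are integer polynomials in $\gamma_2,\dots,\gamma_N$. On $SU(5)$ we have $\gamma_5=-E$ and $\gamma_k=0$ for $k\ge6$. Hence

$$
F=-3\gamma_5+\sum_{k\ge6}\gamma_kQ_k ,\tag{3}
$$

with integer polynomials $Q_k$.

Suppose $D$ contains an involution, so that $d\ne1$ and $d^2=1$. For $x'\in SL(3)$, take $s=(x',1,1)$ if $a=1$, and $s=(-x',-1,1)$ if $a=-1$. Then $E(s)=0$, so $F(ds)$ is independent of $x'$. The eigenvalues of $ds$ are those of $x'$, an even number $K>0$ of $-1$'s, and ones.

Choose $\mathrm{tr}\,x'=3$ and $\mathrm{tr}\,x'^{-1}=3+\eta$. Then

$$
\sum_k\gamma_kt^k=[1+\eta t^2(1-t)]\sum_jb_jt^j,\qquad b_j=(-2)^j\binom Kj=(-2)^j\frac Kj\binom{K-1}{j-1}.
$$

Let $2^\nu$ be the largest power of 2 dividing $K$. Modulo $2^{\nu+2}$ we have $b_2\equiv2^{\nu+1}$ and $b_j\equiv0$ for $j\ge3$. Therefore $\gamma_5\equiv-\eta b_2$, and $\gamma_k\equiv0$ for $k\ge6$. Equation (3) gives $F(ds)\equiv2^{\nu+1}\eta$, which depends on $\eta$. This is a contradiction.

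A compact Lie group without involutions is finite of odd order. In particular $\epsilon=1$ throughout $D$. Together with Sec. III, this proves the first statement of Result B.

**If $d$ has prime order, $y$ has at least four eigenvalues different from 1.** Suppose instead that $y=(y_1,y_2,y_3,1,\dots,1)$. We may assume $N\ge8$, since any character of $SU(N)$ is the restriction of a virtual character of $SU(N+1)$.

Choose $as=(1,1,1,z,z')$ with $zz'=a^5$. Then $ds$ is conjugate to the $SU(5)$ element $(z,z',y_1,y_2,y_3)$, where $F=3E$. Comparing the coefficients of $z+z'$ in Eq. (2) gives

$$
\prod_{j=1}^3(1-y_j)=\bar a(1-\bar a)^3 .\tag{4}
$$

If $a=1$, we may therefore write $y=(y_1,\bar y_1,1,\dots)$. Taking $s=(x',1,1)$ shows that $|1-y_1|^2\det(1-x')$ is constant on $SU(3)$. So $d=1$, a contradiction.

If $a\neq1$, apply (i) to $as=(\bar y_1,\bar y_2,\bar y_3,z,1/z)$. Some $y_j$, say $y_1$, must equal $\bar a$. Equation (4), used for all powers of $d$, then becomes an equality of representations of $\langle d\rangle$:

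$$
1+\bar a^4+2\bar a^2=y_2+y_3+\bar a+\bar a^3 .
$$

The term $\bar a$ must occur on the left, so $a^3=1$ and $y_2=y_3=a$. Now (i) applies to $as=(\bar a,z,1/z,w,1/w)$, where $E$ is not constant. This is again a contradiction.

It follows that $D\ne1$ requires $N\ge9$.

## V. Asymptotic freedom constraints

Normalize the Dynkin index by $\ell(\mathbf N)=1$. Whatever the scalars, asymptotic freedom requires $\ell(R)<11N$. From now on $N\ge9$.

**Only antisymmetric tensors can be chiral.** Representations of small index were listed in Ref. [14]. We rederive what we need. The index is $\sum_\mu|\mu|^2/(N-1)$, summed over the weights, and it increases with every Dynkin label.

Call a weight *large* if, up to a common shift, it has $\alpha$ entries $+1$, $\beta$ entries $0$ and $\gamma$ entries $-1$, subject to two conditions. The numbers $\alpha,\beta,\gamma$ are positive with at most one of them equal to 1, and $\alpha+\gamma\ge4$. Then

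$$
|\mu|^2=\frac{4\alpha\gamma+\beta(\alpha+\gamma)}N\ge\frac{4(N-1)}N ,
$$

and the Weyl orbit has at least $N(N-1)(N-2)/2$ elements. A representation with a large weight therefore has $\ell\ge2(N-1)(N-2)>11N$.

Let $\varpi_i$ be the fundamental weights. Among the highest weights $\varpi_i+\varpi_j$, this bound leaves, up to conjugation, only $2\varpi_1$, $\varpi_1+\varpi_2$, $\varpi_1+\varpi_{N-2}$ and the adjoint. To exclude $2\varpi_i$, use its weight with $(\alpha,\beta,\gamma)=(i-1,2,N-i-1)$. Adding a third label produces a large weight except for $3\varpi_1$ and $2\varpi_1+\varpi_{N-1}$. The latter has $\ell=(3N-1)(N+2)/2>11N$, and $4\varpi_1$ contains a large weight.

Among the survivors, $3\varpi_1$, $\varpi_1+\varpi_2$ and $\varpi_1+\varpi_{N-2}$ are the only sources of the $\mathbf{35}$, $\mathbf{40}$ and $\mathbf{45}$ of $SU(5)$, respectively. Since $F=3E$ on $SU(5)$, their net multiplicities vanish. The $\mathbf{15}$ then removes $2\varpi_1$.

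Finally, $\ell(\Lambda^k)=\binom{N-2}{k-1}$ excludes complex antisymmetric tensors other than those with $k\le4$ and their conjugates. Up to self-conjugate terms,

$$
R=\sum_{k=1}^4c_k\Lambda^k,\qquad \sum_{k=1}^4|c_k|\binom{N-2}{k-1}<11N .\tag{5}
$$

A negative $c_k$ denotes copies of the conjugate tensor.

**The conditions on $d$.** Let $V$ be the representation of $\langle d\rangle$ defined by $y$. The coefficients of $\mathbf{10}$ and $\mathbf5$ in Eq. (2) give identities of virtual representations:

$$
a^2(c_2+c_3V+c_4\Lambda^2V)-\bar a^3(c_3+c_4\bar V)=3,\tag{6}
$$

$$
a(c_1+c_2V+c_3\Lambda^2V+c_4\Lambda^3V)-c_4\bar a^4=-3.\tag{7}
$$

Taking dimensions,

$$
\begin{aligned}
c_2+(m-1)c_3+\tfrac12m(m-3)c_4&=3,\\
c_1+mc_2+\tbinom m2c_3+\big[\tbinom m3-1\big]c_4&=-3 .
\end{aligned}\tag{8}
$$

Now take the determinant of Eq. (6), using $\det V=\bar a^5$. The exponent of $a$ is twice the left side of the first line of Eq. (8), so $a^6=1$. Since $d$ has odd order, $a^3=1$. Replacing $d$ by $d^{-1}$ if necessary, we may take $a=1$ or $a=\omega=e^{2\pi i/3}$. There are three cases.

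**Case $c_4=0$.** Let $a=1$. Then Eq. (6) makes $V$ trivial unless $c_3=0$. If $c_3=0$, then $c_2=3$ and Eq. (7) makes $V$ trivial.

Let $a=\omega$. Equation (6) reads $c_2+c_3V=(3+c_3)\omega$. Thus $c_3\ne0$ and $V=n_0+n_1\omega$, with $c_3n_1=3+c_3$. Equation (7) becomes $c_1+c_2V+c_3\Lambda^2V=-3\bar\omega$. The coefficient of $\bar\omega$ on the left is $c_3\binom{n_1}2=3n_1/2\ge0$, a contradiction. So $D=1$ in this case.

**Case $c_4\neq0$, $N\ge10$.** The bound (5) forces $N\le12$ and $|c_4|=1$.

- For $N=12$ it requires $10|c_2|+45|c_3|<12$, while Eq. (8) gives $c_2+6c_3=3\mp14$. There is no solution.
- For $N=11$ it requires $9|c_2|+36|c_3|<37$, while $c_2+5c_3=3\mp9$. There is no solution.
- For $N=10$ it requires $8|c_2|+28|c_3|<54$, while $c_2+4c_3=3\mp5$. This leaves $(c_1,\dots,c_4)=(-2,-2,0,1)$ and $(-12,2,-1,1)$. The second has $\ell=112>110$.

For the remaining spectrum, Eq. (6) gives $\Lambda^2V=3a+2+a\bar V$. Hence $\Lambda^3V=a\Lambda^2\bar V=3+2a+V$, and Eq. (7) gives

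$$
V=1+a+3\bar a .
$$

This is trivial for $a=1$. For $a=\omega$ it solves both equations. So $D\subset Z_3$, with the $SU(10)$ spectrum of Eq. (1).

**Case $c_4\ne0$, $N=9$.** Here $|c_4|\le2$.

Suppose $a=1$ and $d\ne1$. Put $\delta=\mathrm{Re}\,\mathrm{tr}\,y-4\ne0$ and $\delta'=\mathrm{tr}\,\Lambda^2y-6$, which is real. Using $\Lambda^3V=\bar V$ and subtracting Eq. (8), the real parts of Eqs. (6) and (7) give

$$
(c_3-c_4)\delta+c_4\delta'=0,\qquad(c_2+c_4)\delta+c_3\delta'=0 .
$$

The determinant of this system must vanish. With $c_2=3-3c_3-2c_4$ it equals $(c_3+c_4)^2-3c_4$. So 3 divides $c_4$, a contradiction.

The map $d\mapsto a$ is therefore injective, and $D\subset Z_3$. For $a=\omega$, Sec. IV and $\det V=\omega$ leave only $V=4\omega$ and $V=\omega+3\bar\omega$. In the first case the coefficient of $\omega$ in Eq. (6) is $6c_4\neq0$, which excludes it. In the second case Eq. (6) reads

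$$
3c_4+3(c_3-c_4)\,\omega+(c_2+2c_4)\,\bar\omega=3 .
$$

Hence $c_4=c_3=1$ and $c_2=-2$, and Eq. (7) holds exactly for $c_1=-4$. This is the $SU(9)$ spectrum of Eq. (1).

The list in Result A is thus exhaustive. It remains to realize the two $Z_3$ cases.

## VI. A minimal $SU(9)$ model of $Z_3$ DM

Three-family spectra of antisymmetric tensors have a long history [11,15]. Those in Eq. (1) are restrictions of Georgi's $SU(11)$ spectrum [11]. To our knowledge, their dark $Z_3$ and its uniqueness have not been noticed.

The $SU(9)$ anomaly is $5+9-10-4=0$, and the fermion index is $35+21+14+4=74$. The dark group is generated by

$$
d=\mathrm{diag}(\omega,\omega,\omega,\omega,\omega;\ \omega,\bar\omega,\bar\omega,\bar\omega).
$$

The table gives the $Z_3$ representation carried by each $SU(5)$ multiplet.

| | $\mathbf{10}$ | $\overline{\mathbf{10}}$ | $\mathbf5$ | $\overline{\mathbf5}$ | $\mathbf1$ |
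|---|---|---|---|---|---|
| $\mathbf{126}$ | $3+3\bar\omega$ | $\omega+3\bar\omega$ | $3+\omega$ | $\omega$ | $\omega$ |
| $\mathbf{84}$ | $1+3\omega$ | $1$ | $3\omega+3\bar\omega$ | – | $1+3\bar\omega$ |
| $2\times\overline{\mathbf{36}}$ | – | $2\omega$ | – | $6+2\omega$ | $6+6\bar\omega$ |
| $4\times\overline{\mathbf9}$ | – | – | – | $4\bar\omega$ | $12\omega+4\bar\omega$ |
| total | $4+3\omega+3\bar\omega$ | $1+3\omega+3\bar\omega$ | $3+4\omega+3\bar\omega$ | $6+3\omega+4\bar\omega$ | $7+13\omega+13\bar\omega$ |

Every fermion charged under $Z_3$ has a Dirac partner. Three neutral families $\mathbf{10}+\overline{\mathbf5}$ remain chiral. The seven neutral singlets can have Majorana masses, so the seesaw mechanism and leptogenesis remain available.

We take as scalars a real adjoint $\Sigma$, a $\mathbf{36}$ denoted $A$, an $\mathbf{84}$ denoted $B$, and a fundamental $\phi$. In the basis $v_1,\dots,v_9$ we choose

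$$
\begin{gathered}
\langle\Sigma\rangle=\mathrm{diag}(\kappa_1,\kappa_1,\kappa_1,\kappa_2,\kappa_2,\kappa_3,\kappa_4,\kappa_5,\kappa_6),\qquad\langle\phi\rangle=0,\\
\langle A\rangle\propto v_6\wedge(v_7+v_8+v_9),\qquad \langle B\rangle\propto v_7\wedge v_8\wedge v_9 ,
\end{gathered}
$$

with distinct $\kappa_i$. An element commuting with $\langle\Sigma\rangle$ multiplies $v_6,\dots,v_9$ by phases $y_6,\dots,y_9$. Invariance of $\langle A\rangle$ gives $y_7=y_8=y_9=\bar y_6$, and invariance of $\langle B\rangle$ gives $y_6^3=1$. The unbroken group is exactly $G_{\rm SM}\times Z_3$.

Counting the real adjoint with half its index, the one-loop coefficient of the gauge coupling is

$$
b=\frac{99-74}3-\frac{9+7+21+1}6=2>0 .
$$

For $SU(10)$ we use the corresponding scalars and add a fundamental with its expectation value along $v_{10}$. This gives the same unbroken group, with $b=12-8=4$. Both theories are asymptotically free, which completes Result A.

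Every $H$-invariant mass or Yukawa coupling is induced by some $G$-invariant operator. The reason is that polynomials in the scalars and their conjugates restrict to all representation functions on the vacuum orbit $G/H$. Some of these operators have dimension above four. Invariant polynomials also separate orbits, so a sum of squares gives a potential whose global minima form precisely this orbit. We do not claim that the potential can be made renormalizable. As in Ref. [2], the light scalar masses must be tuned.

The field $A$ contains doublets neutral under $Z_3$, which can supply the SM Higgs $H_1$. The field $\phi$ contains a doublet $H_2$ and a singlet $S$, both of charge $\omega$. If these are light, the phase-dependent terms allowed in their renormalizable potential are

$$
\mu_3S^3+\lambda_{S12}S^2H_1^\dagger H_2+\mu_{SH}\,SH_2^\dagger H_1+\text{h.c.}
$$

This is the semi-annihilating model of Bélanger, Kannike, Pukhov and Raidal [8]. Those authors related their $Z_3$ to the $U(1)_X$ of $SO(10)$. By Sec. III such a remnant acts on quarks or leptons and cannot be a dark group. In $SU(9)$ it is one.

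## VII. Dark groups without asymptotic freedom

Let $D$ have odd order and no element of order nine. Let $V$ be a sum of copies of its regular representation, with total dimension $m$, and embed $D$ in $SU(5+m)$ as $\mathrm{diag}(\mathbf1_5,V)$. For an element of order $q$,

$$
\det(1+tV)=P_q(t)=(1+t^q)^{m/q}.
$$

Take $R=\sum_{k=1}^{m+4}c_k\Lambda^k$. Since $V$ is real, the singlet fermions are self-conjugate under $D$. The net multiplicities of $\mathbf{10}$ and $\mathbf5$ are

$$
\sum_j(c_{j+2}-c_{j+3})\Lambda^jV,\qquad\sum_j(c_{j+1}-c_{j+4})\Lambda^jV .
$$

Define a linear functional by $\Gamma(t^j)=g_j=c_{j+2}-c_{j+3}$ for $-1\le j\le m+1$. The integers $g_j$ can be chosen freely. Put $\sigma=t^{-1}+2+t$. We obtain three neutral families, with all other fermions vector-like, if and only if

$$
\Gamma(P_q)=3,\qquad\Gamma(\sigma P_q)=0\tag{9}
$$

for every element order $q$, including $q=1$.

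Every closed subgroup of a compact Lie group is the stabilizer of a vector in some finite-dimensional representation [16]. A Higgs sector leaving exactly $G_{\rm SM}\times D$ therefore exists, and it suffices to solve Eq. (9) in integers.

**Order prime to 6.** Take $m=|D|>1$ and

$$
g_0=3,\quad g_1=-\tfrac12(m-1)(m-2),\quad g_2=3(m-2),\quad g_3=-6,\quad g_{-1}=-6-g_1,\tag{10}
$$

with all other $g_j=0$. Then $\Gamma(1)=3$ and $\Gamma(\sigma)=0$. For $q>1$ we have $q\geq5$, so $P_q=1+O(t^5)$ and Eq. (9) follows. For $q=1$ it reduces to

$$
mg_1+\tbinom m2g_2+\tbinom m3g_3=0,
$$

$$
m(g_0+g_2)+\tbinom m2(g_1+g_3)+\tbinom m3g_2+\tbinom m4g_3=0 .
$$

Both are polynomial identities in $m$. The resulting $SU(m+5)$ spectrum is

$$
R=3(m-5)\Lambda^1-\tfrac12(m-4)(m-5)\Lambda^2-\tfrac12(m^2-9m+26)\Lambda^3+3(m-4)\Lambda^4-6\Lambda^5 .\tag{11}
$$

It works for every group of order $m$ prime to 6.

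**The general case.** Take $m=|D|^k$ with $k$ large. By the Smith normal form, a finite linear system has an integer solution if it has a solution in the $p$-adic integers $\mathbb Z_p$ for every prime $p$. Fix $p$, and write each element order as $q=ep^i$ with $p\nmid e$. Then

$$
P_q=P_eX_q,\qquad X_q=Y_q^{m/q},\qquad Y_q=\frac{1+t^q}{(1+t^e)^{p^i}}\equiv1\pmod p .
$$

Let $Q$ be the part of $|D|$ prime to $p$. Let $\mathcal A$ be the $p$-adic completion of $t^{-1}\mathbb Z_p[t,(1+t^Q)^{-1}]$. Its elements are Laurent series over $\mathbb Z_p$ that reduce modulo $p$ to rational functions. For each $e$, let $S_e$ be the intersection of $\mathcal A$ with the $\mathbb Q_p$-span of the $X_q$ and $\sigma X_q$ belonging to that $e$.

*Step 1.* For each $e$ there is a functional $\Gamma_e:S_e\to\mathbb Z_p$ with $\Gamma_e(X_q)=3$ and $\Gamma_e(\sigma X_q)=0$. We write $[t^j]$ for the coefficient of $t^j$.

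- If $e>1$, or if $p\nmid|D|$, then $X_q=1+O(t^3)$. Take $\Gamma_e=3[t^0]-6[t^{-1}]$.
- If $e=1$ and $p\ge5$, then $X_1=1$, and $X_q=(1+t)^{-m}+O(t^5)$ for $q>1$. Take Eq. (10) with $m$ replaced by $-m$.
- If $e=1$ and $p=3$ divides $|D|$, only $q=1$ and $q=3$ occur, because there is no element of order nine. Put $u=1/\sigma$ and $\mu=m/3$, so that $X_3=(1-3u)^\mu$. Direct substitution shows that
$$
\Gamma_1=3[u^0]+\frac6{\mu+1}[u^1]+\frac4{\mu^2-1}[u^2]
$$
satisfies the conditions. Its coefficients are 3-adic integers because 3 divides $\mu$.

*Step 2.* These functionals can be combined. Suppose first that $p$ divides $|D|$. As $k\to\infty$, the functions $q(X_q-1)/m$ converge in $\mathcal A$ to $\log Y_q$. The functions $1$, $\sigma$, $\log Y_q$ and $\sigma\log Y_q$, with $q\ne e$, are linearly independent, since each logarithm has a branch point absent for smaller $q$.

Choose a basis for the intersection of their span with $\mathcal A$. For large $k$, the same linear combinations of the approximating functions are congruent to this basis modulo $p$, so they form a basis of $S_e$. Hence $S_e$ modulo $p$ is a fixed finite-dimensional space of rational functions. The orders of its nonzero elements at $t=-1$ are bounded independently of $k$. If instead $p\nmid|D|$, then $S_e$ is spanned by $1$ and $\sigma$, and these orders are 0 or 2.

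Modulo $p$, the polynomial $P_e$ vanishes at $t=-1$ to order exactly $m/e$. For large $k$, nonzero elements of different spaces $P_eS_e$ therefore have different orders there, and the spaces are independent modulo $p$. It follows that $\bigoplus_eP_eS_e$ is a direct summand of the module generated by it and by $t^{-1},\dots,t^{m+1}$.

The functional $\Gamma(P_ef)=\Gamma_e(f)$ thus extends to these monomials, and it solves Eq. (9) over $\mathbb Z_p$. Only finitely many primes divide $|D|$, so one value of $k$ works for all $p$. This completes Result B.

## VIII. Predictions for DM

In an asymptotically free theory, gauge symmetry protects at most one DM species together with its antiparticle. This holds because $Z_2$ and $Z_3$ each have only one nontrivial charge up to conjugation. Any further species must be stable for kinematic or accidental reasons.

The two possibilities can be told apart. Matter parity forbids the semi-annihilation $\chi\chi\to\bar\chi+\text{SM}$. The $Z_3$ allows it, but forbids any mass splitting between the real and imaginary parts of $\chi$. Within our assumptions, gauge-stabilized DM that is self-conjugate points to $SO(10)$ or $E_6$. Gauge-stabilized DM that semi-annihilates points to one of the two spectra in Eq. (1).

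With supersymmetry, asymptotic freedom requires $\ell(R)<6N$ for the chiral multiplets. Both spectra in Eq. (1) have $\ell=74$ and fail this bound, so only matter parity remains.

If asymptotic freedom is given up, a single simple group can explain non-Abelian DM symmetries such as $Z_7\rtimes Z_3$ and $\Delta(27)$. It can also explain any number of stable species, for example through $D=Z_5^n$. The price is a very large fermion sector.

## IX. Conclusions

We have extended the group-theoretic argument of Ref. [2] from one $SO(10)$ model to all simple three-family GUTs with the standard embedding. Matter parity is not the only exact DM symmetry that unification can explain. Under asymptotic freedom there is exactly one alternative, a $Z_3$ in $SU(9)$ or $SU(10)$ with a uniquely determined chiral spectrum. Without asymptotic freedom, all odd-order groups with no element of order nine occur.

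Groups of odd order that contain an element of order nine are the one case we have not decided. We have also not constructed a renormalizable potential for the $Z_3$ models, or computed their threshold corrections and relic abundance.

## References

[1] L. M. Krauss and F. Wilczek, Phys. Rev. Lett. **62**, 1221 (1989); S. P. Martin, Phys. Rev. D **46**, R2769 (1992).

[2] M. Kadastik, K. Kannike and M. Raidal, arXiv:0907.1894; arXiv:0903.2475.

[3] M. Frigerio and T. Hambye, arXiv:0912.1545.

[4] Y. Mambrini, N. Nagata, K. A. Olive, J. Quevillon and J. Zheng, arXiv:1502.06929; S. Ferrari, T. Hambye, J. Heeck and M. H. G. Tytgat, arXiv:1811.07910.

[5] J. Schwichtenberg, arXiv:1704.04219.

[6] M. De Montigny and M. Masip, arXiv:hep-ph/9309312.

[7] F. D'Eramo and J. Thaler, arXiv:1003.5912.

[8] G. Bélanger, K. Kannike, A. Pukhov and M. Raidal, arXiv:1202.2962; arXiv:1403.4960.

[9] A. Adulpravitchai, B. Batell and J. Pradler, arXiv:1103.3053.

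[10] R. M. Fonseca, arXiv:1504.03695; P. Agrawal, M. Nee and M. Reig, arXiv:2611.24671.

[11] H. Georgi, Nucl. Phys. B **156**, 126 (1979).

[12] M. Fallbacher, M. Ratz and P. K. S. Vaudrevange, arXiv:1109.4797; M.-C. Chen, X.-G. Liu, M. Ratz and A. Stewart, arXiv:2611.20386.

[13] J. F. Adams, *Lectures on Exceptional Lie Groups* (University of Chicago Press, 1996).

[14] E. Eichten, K. Kang and I.-G. Koh, J. Math. Phys. **23**, 2529 (1982).

[15] P. H. Frampton and S. Nandi, Phys. Rev. Lett. **43**, 1460 (1979); J. B. Dent, R. Feger, T. W. Kephart and S. Nandi, arXiv:0908.3915.

[16] G. D. Mostow, Ann. Math. **65**, 432 (1957); R. S. Palais, J. Math. Mech. **6**, 673 (1957).
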